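\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times,fullpage,enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\zb}{\bar z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title{Compatibility Testing for Rooted Phylogenetic Trees\\ with Sublogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection of rooted phylogenetic trees is compatible if a single tree displays all of them. Deng and Fern\'andez-Baca showed how to test this in $O(M\log^2M)$ time, where $M$ is the total size of the trees, and asked how close to linear time one can get.

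We give a Las Vegas algorithm with expected running time
\[
M\cdot 2^{O(\sqrt{\log\log M\,\log\log\log M})}=M(\log M)^{o(1)}
\]
for rooted triples, for binary trees, and more generally for trees in which no node has more than $2^{(\log\log M)^{O(1)}}$ children. Nodes of larger degree are allowed, at a cost of $O(\log M)$ per child. The main tool is a data structure that finds out which nodes are separated when a connected component splits, without scanning either side of the split.
\end{abstract}

\section{Introduction}

Supertree methods assemble a phylogeny for a large set of species from smaller phylogenies, each covering only some of the species. The first thing one needs to know about such inputs is whether they contradict each other. Given rooted phylogenetic trees $\PP=\{T_1,\dots,T_k\}$, the \emph{tree compatibility problem} asks for a tree that displays every $T_i$, or for a report that none exists. This test is also the inner loop of some supertree methods; the Open Tree of Life project calls it thousands of times to build one tree~\cite{RH}.

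Let $M$ be the total number of nodes and edges in $\PP$. Deng and Fern\'andez-Baca~\cite{DF} solved the problem in $O(M\log^2M)$ time and asked whether the gap to the trivial $\Omega(M)$ bound can be narrowed or closed. We show that the gap is smaller than any fixed power of $\log M$, unless the input has very large polytomies. Fix $\Delta$ with $2\le\Delta\le 2^{\sqrt{\log M}}$, and let $B$ be the total number of children of those nodes that have more than $\Delta$ children. Our algorithm always answers correctly, and its expected running time is
\begin{equation}\label{eq:main}
M\cdot 2^{O\left(\sqrt{\log\log M\cdot\log\log(\Delta+\log M)}\right)}+O(B\log M).
\end{equation}
This is $M(\log M)^{o(1)}$ whenever all degrees are $2^{(\log M)^{o(1)}}$, which includes the classical cases of rooted triples and binary trees. On every input it is $O(M\log M)$.

\paragraph{Previous work.}
Polynomial-time solvability is due to Aho et al.~\cite{ASSU}, whose method is now known as \textsc{Build}~\cite{SS}. Henzinger, King and Warnow~\cite{HKW} implemented it as a sequence of edge deletions in a graph. For $m$ triples on $n$ species they obtained, among other bounds, $O(m+n^2\log n)$. With the connectivity structure of Holm et al.~\cite{HDT}, their approach takes $O(m\log^2m)$ time. Deng and Fern\'andez-Baca extended the latter bound to trees of any degree. Substituting later connectivity structures in their algorithm gives $O(M\log^2M/\log\log M)$ deterministic time~\cite{WN} and $O(M\log M(\log\log M)^2)$ expected time~\cite{HHKPT}. Linear time is known when all trees have the same species~\cite{SHS}, and for incomplete directed perfect phylogeny when the input is a full matrix~\cite{BBG}. We know of no earlier $o(M\log M)$ bound, even for arbitrary sets of triples.

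There are two separate obstacles at $M\log M$. The first is connectivity. Fully dynamic structures need logarithmic time per operation~\cite{PD}. With deletions only, linear total time is known for planar graphs~\cite{LS} and for graphs of sufficiently large polylogarithmic average degree~\cite{Thorup,Aamand}, but the graphs that arise here are sparse and need not be planar. The second obstacle would remain even if connectivity were free. After a component splits, the algorithm must learn which sibling nodes have been separated. It does so by scanning the smaller side, and these scans alone can take $\Theta(M\log M)$ time.

\paragraph{Our contributions.}
We keep the outer algorithm of~\cite{DF} and replace its implementation. Two tools overcome both obstacles.

The first lists the edges that leave a set of nodes in a multigraph of large degree, while reading only a small fraction of the edges at those nodes (Lemma~\ref{lm:list}). It strings the edges into random trails. If the ends of a trail lie on different sides of a cut, the trail contains a crossing edge, so one test examines many edges. Two crossing edges on a trail cancel, however. To find every edge, we arrange several systems of trails as the checks of a product code~\cite{Elias} and decode by peeling~\cite{LMSS}.

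The second tool turns a sparse graph into such a multigraph (Lemma~\ref{lm:anchor}). It assigns almost every edge end to one of a few \emph{terminals}, and changes these assignments rarely. It combines Even--Shiloach trees~\cite{ES}, ball growing~\cite{Awerbuch}, and random priorities as used in dynamic clustering~\cite{BKS,FG}. The new point is to work in stages, so that the edges that are reassigned more often are correspondingly fewer.

We use both tools twice. One copy detects splits, with the help of the sampling argument of Karger, Klein and Tarjan~\cite{KKT}, which Thorup~\cite{Thorup} brought to decremental connectivity. The other copy finds the separated siblings. Aamand et al.~\cite{Aamand} also avoid scanning the smaller side, but their sketches recover only cuts of polylogarithmic size, whereas we must handle cuts of every size.

\paragraph{Contents.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:test} gives the outer algorithm and proves it correct. Section~\ref{sec:impl} develops the data structures and proves~\eqref{eq:main}. Section~\ref{sec:disc} discusses what remains open.

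\section{Preliminaries}\label{sec:prelims}

We abbreviate $\{1,\dots,r\}$ to $[r]$. Logarithms are binary.

\paragraph{Phylogenetic trees.}
A \emph{phylogenetic tree} is a rooted tree in which no node has exactly one child and whose leaves carry distinct labels, called \emph{species}. The \emph{cluster} $L(v)$ of a node $v$ is the set of species below $v$, and $L(T)$ is the cluster of the root of $T$. A family of nonempty subsets of a set $X$ is the family of clusters of a phylogenetic tree on $X$ exactly when it contains $X$ and all singletons, and any two members are nested or disjoint~\cite{SS}. A tree $T$ \emph{displays} $T'$ if every cluster of $T'$ has the form $Y\cap L(T')$ for a cluster $Y$ of $T$. A \emph{rooted triple} is a binary phylogenetic tree with three leaves.

\paragraph{Profiles and compatibility.}
A \emph{profile} is a collection $\PP=\{T_1,\dots,T_k\}$ of phylogenetic trees, and $L(\PP)=\bigcup_iL(T_i)$. It is \emph{compatible} if some tree on $L(\PP)$ displays every $T_i$. Following~\cite{DF}, let $H_\PP$ be the disjoint union of the $T_i$ together with one \emph{species vertex} for each species, adjacent to all leaves with that label.

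\paragraph{Data structures.}
We work on a word RAM with $\Theta(\log M)$-bit words and access to random words. We use the deterministic structure of Holm, de Lichtenberg and Thorup~\cite{HDT}, called HDT. On a graph with $x$ vertices and initially no edges, it supports edge insertions, edge deletions and connectivity queries in $O(\log^2x)$ amortized time. Its Euler tour trees also give the number of vertices, or of designated vertices, of a component in $O(\log x)$ time, and list a component in an additional $O(1)$ time per vertex. Van Emde Boas trees~\cite{vEB} provide priority queues on $[x]$ with $O(\log\log x)$ time per operation.

\section{Testing Compatibility}\label{sec:test}

Algorithm~\ref{alg} is the algorithm of Deng and Fern\'andez-Baca, restated so that it deletes one edge at a time. It starts from $H_\PP$, with the vertices numbered arbitrarily. An internal node of an input tree is \emph{ready} if none of its siblings lies in its connected component. Internal roots are ready from the start. Any other node can be ready only after its parent has been released.

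\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A profile $\PP$.}
\While{some ready node has not been released}{
 \emph{Release} the least such node: delete the edges to its children, one at a time\;
}
\If{some internal node has not been released}{\Return \texttt{incompatible}\;}
\Return the tree whose clusters are $L(\PP)$ and the nonempty species sets of all components that existed at any time\;
\caption{\textsc{Release}$(\PP)$}\label{alg}
\end{algorithm}

We include a correctness proof because we will also use it to certify negative answers.

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} returns a tree that displays $\PP$ if there is one, and returns \textup{\texttt{incompatible}} otherwise.
\end{theorem}

\begin{proof}
Suppose all internal nodes are released. Components only split, and in the end each contains at most one species vertex. Hence the returned clusters form a tree. Let $w$ be an internal node of $T_i$ other than the root, and let $Y$ be the species set of its component just before its release. The subtree of $w$ is intact then, so $L(w)\subseteq Y$. Now let $a\in L(T_i)\setminus L(w)$. There are siblings $u,u'$ in $T_i$ with $L(w)\subseteq L(u)$ and $a\in L(u')$. Just before the first of them is released, both subtrees are intact and lie in different components. This happens no later than the release of $w$, so $a\notin Y$. Thus $Y\cap L(T_i)=L(w)$, and the returned tree displays $T_i$.

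Suppose instead that some internal node is not released. We use only two facts: the parent of every released non-root node is released, and no unreleased node is ready. Released nodes are then isolated. The rest of the graph consists of intact subtrees joined through species vertices. Choose a component containing an internal node that is not released, and let $A$ be its species set, so $|A|\ge2$.

Assume that $T$ displays $\PP$, and let $x$ be the lowest common ancestor of $A$ in $T$. Let $w$ be the root of a maximal intact subtree in the component. We claim that $L(w)$ lies in the cluster of one child of $x$. This is clear if $w$ is a leaf. Otherwise $w$ is not ready, so it has a sibling $w'$ in the component, and $L(w')\subseteq A$. Some cluster of $T$ contains $L(w)$ and avoids $L(w')$. That cluster meets $L(x)$ without containing it, so it lies in the cluster of a child of $x$. This proves the claim. Since the component is connected, all of $A$ lies below one child of $x$, a contradiction.
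\end{proof}

\section{Implementation}\label{sec:impl}

Replace each vertex of $H_\PP$ by a path, so that all degrees are at most three, and let one vertex of the path represent it. The new edges are never deleted. To run Algorithm~\ref{alg} it now suffices to solve the following \emph{group problem}, with one group for the children of each internal node.

\begin{quote}
We are given a graph $G$ with $N$ vertices and maximum degree three, and disjoint vertex sets called \emph{groups}. Edges are deleted online, one per \emph{step}. Maintain, as lists, the \emph{subgroups}, that is, the nonempty intersections of groups with components.
\end{quote}

Here $N=\Theta(M)$. By padding we assume that $N\ge M$ and that $N$ exceeds a suitable constant. The deletions made by Algorithm~\ref{alg} depend only on $\PP$, so we regard the deletion sequence as fixed, though unknown.

\paragraph{Parameters and conventions.}
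Define the following quantities, rounding each up to an integer:
\[
\begin{gathered}
z=\max\{\Delta,2^{(\log\log N)^3}\},\qquad \zb=8z\ln N,\qquad g=\sqrt{\log\log N\cdot\log\log z},\\
K=2^g,\qquad s=4\log\log N/g,\qquad D=4K\log\zb .
\end{gathered}
\]
Then $K\le\log N$, $K^s\ge\log^4N$, and $s=O(\sqrt{\log\log N})$. We write $\Lambda$ for any factor bounded by $2^{O(g)}$; the hidden constant may differ between occurrences. Since $s\log\log z=O(g)$, each of $K$, $D$ and $(\log z)^{O(s)}$ is such a factor. Also $2^{O((\log\log N)^2)}=z^{o(1)}$. A group is \emph{large} if it has more than $z$ members, so the large groups have at most $B$ members in total.

``With high probability'' means with probability $1-O(1/N)$. Expected time bounds disregard runs in which a high-probability event fails; we deal with those runs in Theorem~\ref{thm:main}. Some structures need their operations to be independent of their own random bits. To ensure this, whenever a step produces a batch of insertions or deletions for a structure, we first sort it by edge number, at cost $O(\log\log N)$ per operation. Until an answer is wrong, the operations given to each structure then depend only on the input and on the random bits of other structures.

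\paragraph{Listing the edges of a cut.}
Let $S$ be a set of nodes in a multigraph, possibly with loops. An edge \emph{crosses} if exactly one of its ends is in $S$. Let $\delta(S)$ be the set of crossing edges and $\vol(S)$ the sum of the degrees in $S$.

\begin{lemma}\label{lm:list}
Let $U$ be a set of at most $N$ nodes. After $z^{o(1)}|U|$ time for initialization, we can maintain a multigraph on $U$, initially without edges, under any fixed sequence of at most $N^2$ operations, as follows. An insertion or deletion takes expected time $\Lambda$. A query $\Cut(S)$ returns $\delta(S)$ in expected time
\[
\Lambda\bigl(|\delta(S)|+\vol(S)/\log N\bigr)+z^{o(1)}|S| .
\]
The probability that some answer is wrong is $O(N^{-10})$.
\end{lemma}

\begin{proof}
We define structures of levels $0,\dots,s$ and use the last. Level $0$ consists of adjacency lists. A structure of level $j>0$ for a multigraph $\Gamma$ keeps a structure of level $j-1$ for a second multigraph $\Gamma'$ on $U$, whose edges are trails of $\Gamma$. Put
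\[
c=\lceil\log\log N\rceil+5,\qquad \theta=1/(32cK),\qquad \tau=cK\lceil\log N\rceil^3 .
\]

\emph{Trails.} On insertion, an edge independently receives a random direction and a random \emph{color} in $[K]^c$, and is declared a \emph{probe} with probability $1/\log N$. Each node keeps a list of its probes. The \emph{bins} $\In(a,\gamma)$ and $\Out(a,\gamma)$ hold the edges of color $\gamma$ with head $a$ and with tail $a$, respectively. There are $2K^c=z^{o(1)}$ bins per node.

For each $i\in[c]$, we independently keep a copy of every bin as an array in uniformly random order. An insertion appends the edge and swaps it with a random entry, possibly itself. A deletion moves the last entry into the hole. Both preserve uniformity.

Suppose $\gamma_i<K$, and let $\gamma'$ be $\gamma$ with its $i$th coordinate increased by one. In the $i$th copies, we \emph{join} the first $\mu$ entries of $\In(a,\gamma)$ to the first $\mu$ entries of $\Out(a,\gamma')$, in order, where
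\[
\mu=\max\bigl\{0,\ \min\{|\In(a,\gamma)|,|\Out(a,\gamma')|\}-\tau\bigr\}.
\]
For each $i$, these joins partition the edges into directed trails, the \emph{$i$-trails}. The colors on an $i$-trail are distinct and differ only in coordinate $i$, so it has at most $K$ edges. The graph $\Gamma'$ has one edge between the two ends of each $i$-trail, for every $i$. That edge crosses exactly when the trail contains an odd number of crossing edges.

An update to $\Gamma$ changes $O(c)$ joins. We rebuild the affected trails in $O(cK)$ time and make $O(c)$ updates to $\Gamma'$. The update time at level $s$ is therefore $K\cdot O(c)^{s+1}=\Lambda$.

\emph{Queries.} A query has three phases.
\begin{enumerate}
\item Go through the probes at $S$ and count the crossing probes of each bin. Scan every nonempty bin $J$ whose count is at least $\theta|J|/(2\log N)$, and mark its crossing edges as \emph{found}.
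\item Call $\Cut(S)$ in $\Gamma'$. From its answer and the found edges, determine the \emph{odd} trails: those with an odd number of crossing edges not yet found.
\item While there is an odd trail, scan it, mark its crossing edges as found, and update the parities of the trails through the newly found edges.
\end{enumerate}
The query returns the found edges.

\emph{Time.} The counts in Phase~1 have expected sum $2|\delta(S)|/\log N$. That phase thus takes expected time $O(|S|+\vol(S)/\log N+|\delta(S)|/\theta)$. Each scan in Phase~3 finds a new edge, so the parity updates and scans take $O(cK|\delta(S)|)$ time. At most $c|\delta(S)|$ edges of $\Gamma'$ cross.

It remains to bound the volume of $S$ in $\Gamma'$. Fix $i$ and a node $a$ of degree $d$. In expectation, $d/K$ of the $i$-trails end at $a$ because coordinate $i$ has reached $1$ or $K$. Each pair of bins at $a$ leaves at most $2\tau+|\xi|$ further ends, where $\xi=|\In(a,\gamma)|-|\Out(a,\gamma')|$. The variable $\xi$ has mean zero and variance $d/K^c$. Summing over colors, the expected number of these ends is at most
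\[
2\tau K^c+\sqrt{dK^c}\le d/K+z^{o(1)}.
\]
So the expected volume of $S$ in $\Gamma'$ is at most $(2c/K)\vol(S)+z^{o(1)}|S|$.

Write the expected query time at level $j$ as $\alpha_j|\delta(S)|+\beta_j\vol(S)+z^{o(1)}|S|$. Then $\alpha_0,\beta_0=O(1)$, and
\[
\alpha_j\le c\alpha_{j-1}+O(cK),\qquad \beta_j\le(2c/K)\beta_{j-1}+O(1/\log N).
\]
Hence $\alpha_s\le\Lambda$ and $\beta_s\le\Lambda/\log N$.

\emph{Correctness.} Call a crossing edge \emph{hidden} if Phase~1 does not find it. A bin $J$ with $|J|>\tau$ and more than $\theta|J|$ crossing edges has $\Omega(\log^2N)$ crossing probes in expectation. By a Chernoff bound, it is scanned except with probability $2^{-\Omega(\log^2N)}$. We may thus assume that each bin $J$ with $|J|>\tau$ has at most $\theta|J|$ hidden edges. Fix the directions, colors and probes. This fixes the hidden edges, while the array orders remain uniform.

Call two hidden edges \emph{neighbors} if they share a trail, and let $h=2^c$. We show that a hidden edge $e$ is unlikely to lie in a component of this relation with $h$ or more edges. Explore the component from $e$. For each hidden edge discovered, walk in both directions along those of its trails not yet walked, revealing one join or trail end per move. If the component has at least $h$ edges, then $h-1$ new hidden edges are reached within the first $2(h-1)cK\le\tau/2$ moves.

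A move can enter a bin $J$ only if $|J|>\tau$. At least half of the edges of $J$ are then untouched by earlier moves in this copy of the bin, and these edges are exchangeable. So, whatever the history, a move reaches a new hidden edge with probability at most $2\theta$. The probability of a component with at least $h$ edges is therefore at most
\[
\binom{2(h-1)cK}{h-1}(2\theta)^{h-1}\le(4\mathrm{e}\,cK\theta)^{h-1}\le 2^{1-h}\le 2N^{-32}.
\]
Each level has at most $N^3$ edges and $N^2$ queries. By a union bound, except with probability $O(N^{-10})$, all these components have fewer than $2^c$ edges.

We need one fact about colors. If a nonempty subset of $[K]^c$ meets no axis-parallel line in exactly one point, then it has at least $2^c$ points. Indeed, at least two of its slices in the last coordinate are nonempty, and each has the same property in dimension $c-1$.

Now suppose that some crossing edges are never found, and take a component $C$ of the neighbor relation restricted to them. Since $|C|<2^c$, some line, say in direction $i$, contains exactly one color $\gamma$ used by $C$. Take an edge of $C$ with color $\gamma$. Any other unfound crossing edge on its $i$-trail would belong to $C$ and have a different color on that line. So this trail is odd, which contradicts the termination of Phase~3.
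\end{proof}

\paragraph{Anchors.}
For each $i\in[s]$, put each vertex of $G$ into a set $X_i$ independently with probability $1/z$. To each $v\in X_i$ attach a new pendant vertex, a \emph{terminal of type $i$}, by an edge that is never deleted. From now on $G$ includes the terminals, and its other $N$ vertices are called \emph{ordinary}. Let $Q$ be the set of terminals. With high probability $|Q|\le2sN/z$.

Let $F$ be $G$ together with a family of disjoint cliques, each on at most $z$ ordinary vertices. In a step, an edge of $G$ is deleted and some cliques split in two, with the caller listing one part of each. The resulting sequence of graphs on the ordinary vertices is fixed in advance.

We partition $F$ into connected sets called \emph{pieces}. Each piece has a \emph{stage} in $\{0,\dots,s+1\}$. Each terminal is a piece of stage $0$. Initially, each clique and each remaining ordinary vertex is a piece of stage $1$. When the subgraph induced by a piece becomes disconnected, its components replace it, at the same stage. A \emph{link} is an edge between different pieces; it is always an edge of $G$. Vertices inherit all attributes of their pieces.

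Fix $i\in[s]$. The \emph{gates} for stage $i$ are the terminals of type $i$ and the ordinary vertices of stage less than $i$. Consider sequences $P_1,\dots,P_\ell=P$ of stage-$i$ pieces in which consecutive pieces are adjacent and $P_1$ is adjacent to a gate. The \emph{depth} of $P$ is the least possible $\ell$, or $\infty$ if there is no such sequence. The gates adjacent to $P_1$ in shortest sequences are the \emph{nearest gates} of $P$.

At the start and after every step, we apply the following rule for $i=1,\dots,s$ in turn.

\begin{quote}
While some stage-$i$ piece has depth greater than $2D$, let $P$ be the one containing the least vertex. Let $\Ball(\rho)$ be the set of pieces within distance $\rho$ of $P$ in the graph of stage-$i$ pieces. Take the least $\rho$ for which the number of links from $\Ball(\rho)$ to other stage-$i$ pieces is at most $1/K$ times the number of links between pieces of $\Ball(\rho)$. \emph{Carve} this ball, that is, merge it into one piece of stage $i+1$.
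\end{quote}

For each stage we draw an independent random order of all vertices, called \emph{priority}. The \emph{source} of a piece of stage $i\in[s]$ is its first nearest gate in the order for stage $i$. Its \emph{anchor} is the anchor of its source, and a terminal is its own anchor. Vertices of stage at most $s$ are \emph{anchored}; those of stage $s+1$ are \emph{loose}. Note that pieces, stages and depths do not depend on priorities.

Terminals have \emph{rank} $0$. The rank of any other anchored vertex is the triple consisting of its stage, its depth, and the number of steps in which its anchor has changed since it entered that stage. We order ranks lexicographically and number them from $1$. A \emph{move} is a pair consisting of a step and an end of a link present before that step, such that the end changes rank or becomes loose in the step.

\begin{lemma}\label{lm:anchor}
With high probability, the following hold.
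\begin{enumerate}[(a)]
\item Every piece has at most $\zb$ vertices, and every clique lies in one piece. The piece of a vertex grows at most $s$ times. An edge that is not a link never becomes one.
\item At most $2N/\log^4N$ edges are ever links with a loose end.
\item All ranks are at most some fixed $R=z^{o(1)}$. The rank of a vertex never decreases, and it increases whenever the anchor changes. If it increases to $r$ in a step, then all vertices of the new piece had rank less than $r$ before the step. Each anchored vertex $v$ is joined to its anchor by a path in $F$ whose vertices outside the piece of $v$ have smaller rank than $v$.
\item The expected number of moves is at most $\Lambda N$. Pieces, ranks and anchors can be maintained, and the moves reported, in expected time $\Lambda N$ plus $\Lambda$ per vertex listed by the caller.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a monotonicity property.

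\begin{claim}\label{cl:mono}
While a vertex stays in stage $i$, its depth never decreases. While its depth also stays the same, its set of nearest gates can only shrink.
\end{claim}

Let $P_1,\dots,P_\ell$ be a shortest sequence for $v$, starting at a gate $u$, and consider an earlier moment at which $v$ had stage $i$. The vertices of each $P_j$ entered stage $i$ together. If some $P_j$ had not yet entered, take the last such $j$. Its vertices were gates, so the depth of $v$ was at most $\ell-j<\ell$. Otherwise each $P_j$ lay in a stage-$i$ piece and $u$ was a gate. The depth was then at most $\ell$, and $u$ was a nearest gate in case of equality. This proves the claim.

\emph{Parts (a) and (b).} The \emph{shadow} of stage $i$ is what that stage would be if nothing were ever carved out of it. It receives the same pieces, and they split in the same way. Claim~\ref{cl:mono} holds for the shadow too, and shadow depth is at most depth.

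The shadow is determined by the input and $X_1,\dots,X_{i-1}$, so it is independent of $X_i$. For each step and each shadow piece $P$, order the vertices reachable from $P$ in the shadow by the distance of their pieces from $P$, breaking ties by number. If there are at least $\zb$ of them, the first $\zb$ miss $X_i$ with probability at most $N^{-8}$. Thus, with high probability,
\begin{equation}\label{eq:ball}
\text{every shadow ball that is adjacent to no gate has fewer than $\zb$ vertices.}
\end{equation}
Fix terminals for which this holds.

We show by induction that every piece carved out of stage $i$ has shadow depth greater than $D$. As long as this is true, no piece on a shortest shadow sequence of length at most $D$ has been carved. Hence every stage-$i$ piece satisfies
\begin{equation}\label{eq:depth}
\min\{\text{depth},D+1\}=\min\{\text{shadow depth},D+1\}.
\end{equation}
Let $P$ be the next center chosen by the rule. By~\eqref{eq:ball} and~\eqref{eq:depth}, $\Ball(D-1)$ has fewer than $\zb$ vertices, so it contains fewer than $2\zb$ links. Each rejected radius multiplies the number of links inside the ball by more than $1+1/K$, and $(1+1/K)^{D-2}>2\zb$. The chosen radius is therefore less than $D$. All pieces in the ball then have depth greater than $D$, and by~\eqref{eq:depth} they have shadow depth greater than $D$. This completes the induction and gives the size bound in (a). The rest of (a) follows from the definitions.

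Let $m_i$ be the number of edges between ordinary vertices that are at some time links with an end in stage $i$. Consider such an edge for stage $i+1$, at the first moment that one of its ends is carved out of stage $i$. The other end has stage exactly $i$, since carved pieces are not adjacent to gates. So the edge is charged to $K$ links inside the ball, and these cease to be links. It follows that $m_{i+1}\le m_i/K$, and hence $m_i\le2N/K^{i-1}$. A vertex of $X_i$ has depth one in stage $i$, so it never becomes loose. This proves (b).

\emph{Counting changes.} A stage-$i$ piece $P$ of depth $\ell\le D$ has $O(\zb^2)$ nearest gates. Indeed, if $\ell\ge2$, its ball of radius $\ell-2$ has fewer than $\zb$ vertices by~\eqref{eq:ball} and~\eqref{eq:depth}. So there are $O(\zb)$ pieces at distance $\ell-1$, each with at most $\zb$ vertices. If $D<\ell\le2D$, every shortest sequence passes through a piece of depth $D$ within distance $D$ of $P$. For the same reason there are $O(\zb)$ such pieces. In all cases $P$ has $O(\zb^3)$ nearest gates.

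The \emph{label} of a vertex consists of its stage, depth, source and anchor. Let $x_i$ be the maximum, over vertices $v$, of the expected number of steps that begin with $v$ in stage at most $i$ and change its label. Thus $x_0=0$.

Consider an interval during which $v$ has stage $i$ and a fixed depth. By Claim~\ref{cl:mono}, its nearest gates can be ordered $u_1,\dots,u_q$, independently of all priorities, so that the current set is always a prefix. Let $\eta=\sum_{j\le q}1/j=O(\log z)$. The gate $u_j$ can be the source only if it has the first priority among $u_1,\dots,u_j$. These events are independent and have probabilities $1/j$. The number of sources is therefore at most $\eta$ in expectation, and is $O(\log N)$ with probability $1-N^{-5}$.

The anchor of $v$ also changes when the anchor of its source does. The anchors of $u_j$ depend only on the priorities of earlier stages. The expected number of these changes is thus at most $\sum_jx_{i-1}/j=\eta x_{i-1}$. There are at most $2D$ intervals in stage $i$, so
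\[
x_i\le x_{i-1}+O(D\log z)(1+x_{i-1}),\qquad\text{whence}\qquad x_i\le\bigl(O(K\log^2z)\bigr)^i .
\]
The same recurrence with $O(\log N)$ in place of $\eta$ shows that, with high probability, no label changes more than $(\log N)^{O(s)}=z^{o(1)}$ times. The links at terminals therefore contribute $O(N)$ label changes. The expected number of label changes at the ends of all other links is at most
\[
\sum_{i=1}^s2m_ix_i\le\sum_{i=1}^s 4NK\bigl(O(\log^2z)\bigr)^i\le\Lambda N .
\]
This bounds the number of moves.

\emph{Part (c).} The bound on label changes gives $R$. Monotonicity follows from Claim~\ref{cl:mono}. The vertices of a piece have shared a piece ever since they entered their stage. So they have equal ranks, and their ranks increase together. To reach the anchor, follow a shortest sequence to the source and continue from there. After leaving the first piece, this path uses only smaller depths and earlier stages.

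\emph{Part (d).} For each initial piece and each carved set, we keep an HDT structure on its at most $\zb$ vertices. A clique is represented by a path through its members. Splitting a clique takes $O(1)$ updates per listed vertex; we insert before deleting, so that no spurious split occurs. When a piece splits, the vertices and links of the smaller part go to a new record. This happens $O(s\log\zb)$ times per vertex.

Each piece keeps its links in a search tree, ordered by the depth and source priority at the far end. A gate counts as having depth $0$ and its own priority, and ends that are neither gates nor in the same stage are placed last. Depths are maintained as in~\cite{ES}. A piece holds a lower bound on its depth, which starts at $1$ and is inherited on splitting. Whenever none of its links leads to a smaller value, it raises the bound by one and rescans its links, stopping at $2D+1$. When no bound can be raised, each equals the smaller of the depth and $2D+1$. This rescans each link $O(sD)$ times. Pieces that reach $2D+1$ wait in a priority queue, and carving a ball takes time $\Lambda$ per vertex.

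Once the depths are settled, we recompute sources and anchors in increasing order of stage and depth. We visit only the pieces that are new or have seen a change at a link. A piece rescans its links only if its label changes. All this costs $\Lambda$ per step, per rescan and per label change at a link end.
\end{proof}

\paragraph{Detecting splits.}
Call a split of a component of $G$ \emph{major} if both sides have at least $\zb$ ordinary vertices, and \emph{minor} otherwise. The sides are fixed sets, so with high probability both sides of every major split contain a terminal. In a major split, let $S$ be the side with fewer terminals, breaking ties by a fixed rule. Each vertex belongs to $S$ in at most $\log N$ major splits.

\begin{lemma}\label{lm:split}
With high probability, in expected total time $\Lambda N+O(B\log N)$, we can tell after each step whether a component has split. After a major split we can also list the terminals and the members of large groups in $S$, and then test any vertex for membership in $S$ in constant time.
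\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:anchor} with no cliques. For $0\le r\le R$, let $\Pi_r$ be the partition of $Q$ given by the components of the subgraph induced by the vertices of rank at most $r$. Write $\Pi_r(t)$ for its value after step $t$. Since ranks never decrease, $\Pi_r$ only gets finer.

If both ends of a link are anchored, its \emph{rank} is the larger of their ranks, and its \emph{image} is an edge between their anchors. By Lemma~\ref{lm:anchor}(c), $\Pi_r$ is the partition generated by the images of the links of rank at most $r$.

\begin{claim}\label{cl:nested}
Let $r\ge1$. If $v$ has rank at most $r$ after step $t$, then its anchors before and after that step lie in one class of $\Pi_{r-1}(t-1)$.
\end{claim}

If $v$ already had rank $r$, its anchor is unchanged. Otherwise, by Lemma~\ref{lm:anchor}(c), all vertices on the paths from $v$ to its old and new anchors had rank less than $r$ before the step. This proves the claim.

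\emph{Maintaining $\Pi_R$.} Sample each link independently, once, with probability $p=z^{-1/2}$. Some links will also be \emph{promoted}. A link is \emph{kept} if it is sampled or has ever been promoted. For $r\in[R+1]$, let $A_r$ be the graph on $Q$ formed by the images of the kept links of rank less than $r$ and of the sampled links of rank $r$. We store each $A_r$ in an HDT structure. For each $r\in[R]$, we store the images of all links of rank $r$ in a structure of Lemma~\ref{lm:list}. We maintain this invariant:
\begin{quote}
Every link of rank $r$ that is not kept has its image inside one component of $A_r$.
\end{quote}
By induction on $r$, the components of $A_r$ are then generated by $\Pi_{r-1}$ and the sampled images of rank $r$. In particular, $A_{R+1}$ gives $\Pi_R$. Initially we establish the invariant for $r=1,2,\dots$ by testing each link and promoting it if necessary.

Consider a link that after a step has rank less than $r$, or has rank $r$ and is either sampled or not kept. Its old image lay inside a component of the old $A_r$. By Claim~\ref{cl:nested}, so does its new image. Hence, if no kept link changed, it suffices to update the listing structures.

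Otherwise we update the listing structures and then process $r=1,\dots,R+1$ in order. We first insert the new edges of $A_r$, which merges no components, and then delete the obsolete ones. Whenever a component splits and $r\le R$, we call $\Cut$ on the side with fewer terminals in the listing structure for rank $r$, and promote the links returned. This restores the invariant.

Say that a link is \emph{exposed at rank $r$} if, at the start or after some step, it has rank $r$ and its image joins two components of $A_r$. Only exposed links are returned or promoted.

\begin{claim}\label{cl:exposed}
The expected number of links exposed at rank $r$ is at most $|Q|/p$.
\end{claim}

Fix the terminals and priorities, which determine all ranks, images and partitions $\Pi_{r-1}(t)$. Suppose a link $e$ has rank $r$ exactly at times $a_e,\dots,b_e$, and let $x_ey_e$ be its image at time $b_e$. By Claim~\ref{cl:nested}, at any time $t$ in this interval, the ends of its image are equivalent in $\Pi_{r-1}(t)$ to $x_e$ and $y_e$. If $a_e>0$, then $e$ was a link of smaller rank at time $a_e-1$. So Claim~\ref{cl:nested} also shows that $x_e$ and $y_e$ are equivalent in $\Pi_{r-1}(t)$ for all $t<a_e$. The components of $A_r$ at time $t$ are therefore generated by
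\[
\Pi_{r-1}(t)\quad\text{and}\quad\{x_ey_e: e\text{ is sampled and }b_e\ge t\}.
\]
Reveal which links are sampled in order of decreasing $b_e$. Call $e$ \emph{critical} if $x_e$ and $y_e$ are not connected by $\Pi_{r-1}(b_e)$ together with the pairs $x_fy_f$ of the sampled links $f$ revealed before $e$. Every exposed link is critical. The partition used in this test only gets coarser along the order, and each sampled critical link merges two of its classes. So fewer than $|Q|$ critical links are sampled. Each critical link is sampled with probability $p$, independently of what was revealed before, and the claim follows.

The expected number of kept links is thus $O(pN+R|Q|/p)=Nz^{-1/2+o(1)}$. Each changes $O(R)$ times, at a cost of $O(R\log^2N)$ per change, for a total of $o(N)$. The listing structures receive $\Lambda N$ updates in expectation.

For each $r$, a terminal belongs to at most $\log N$ queried sets. Its degree in a query is at most the number of edges ever inserted at it. Hence the queries have total volume at most $\Lambda N\log N$ in expectation, and total size at most $R|Q|\log N$. Each exposed link is returned $O(R\log N)$ times per rank. By Lemma~\ref{lm:list}, all queries take expected time $\Lambda N$.

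\emph{Adding the loose pieces.} We keep one more graph $W$ in an HDT structure. It has a \emph{hub} for each class of $\Pi_R$, adjacent to the terminals of that class, and a vertex for each loose piece that has a link. Each link with a loose end is an edge of $W$. A loose end is attached to the vertex of its piece, and an anchored end to the hub of its anchor. The components of $W$ correspond to the components of $G$ other than loose pieces without links.

Each terminal lists the link ends of $W$ anchored at it, at constant cost per move. An anchor changes only within its previous class of $\Pi_R$. After these lists are updated, we process each split of a class by giving its smaller part a new hub and reattaching the terminals and link ends of that part. When a loose piece splits, we reattach the links of its smaller part. An end that becomes loose is reattached once. Each terminal and link end is thus reattached $O(\log N)$ times. By Lemma~\ref{lm:anchor}(b), maintaining $W$ takes $O(N)$ time.

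Suppose the step deleted the edge $uv$. If $u$ or $v$ lies in a piece without links, then that piece is a component, and we compare the two pieces. Otherwise the components of $u$ and $v$ are both represented in $W$. If the step changed $W$, we query $W$. If it did not, there was no split, since the two sides would have been connected in $W$ before the step and not after it.

After a major split, $W$ tells us which side is $S$. We list its component of $W$ and flag the terminals and loose pieces in it. By Lemma~\ref{lm:anchor}(b), this takes $O(N)$ time over all major splits. A vertex is in $S$ exactly when its anchor or its loose piece is flagged. Finally, let each piece list its members of large groups, and let each terminal list the pieces anchored at it that have such members. Then those in $S$ are found in constant time each, for a total of $O(B\log N)$.
\end{proof}

\paragraph{Splitting the groups.}
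It remains to find the subgroups cut by a split. For this we use a second copy of Lemma~\ref{lm:anchor}, in which the subgroups act as cliques. A subgroup then always lies within one piece, and the only pieces we need to examine are those with a vertex on the wrong side of the split.

\begin{lemma}\label{lm:groups}
With high probability, the group problem is solved correctly in expected total time $\Lambda N+O(B\log N)$.
\end{lemma}

\begin{proof}
We compute the initial subgroups directly and run Lemma~\ref{lm:split}. In addition, we apply Lemma~\ref{lm:anchor} with the same terminals and with a clique on each subgroup of a group that is not large. Below, pieces, links and anchors refer to this second copy. We keep a structure of Lemma~\ref{lm:list} on $Q\cup\{\infty\}$. It has one edge for each link, joining the anchors of its ends, with $\infty$ standing for any loose end. It receives $\Lambda N$ updates in expectation.

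When a component splits, we search from both ends of the deleted edge in lockstep. We stop when one side is exhausted or both searches have seen $\zb$ ordinary vertices. If the split is minor, this lists the smaller side, and we update the subgroups from the list. A vertex is listed in this way $O(\log\zb)$ times. There are at most $N/\zb$ major splits, so the unsuccessful searches take $O(sN)$ time. In a major split, Lemma~\ref{lm:split} supplies the list needed for the large groups.

Now consider the other groups in a major split. We examine the second copy before telling it about the step. A vertex \emph{appears to be in $S$} if it has an anchor and that anchor is in $S$. It is \emph{misplaced} if this appearance differs from the truth, and \emph{well placed} otherwise. We can test this in constant time. Appearance is constant on each piece, and terminals are well placed. Thus only pieces with misplaced vertices can contain a subgroup that splits.

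A \emph{fragment} of a piece $P$ is a component of the subgraph induced by $P$ in the current graph $G$, without the cliques. Its vertices are all misplaced or all well placed. Every fragment of ordinary vertices in the component being split has a link, because both sides contain terminals.

Call $\Cut(S\cap Q)$ and put the returned links in a queue, ignoring the deleted edge. The queue now holds exactly the links of the current graph that have one misplaced end and one well-placed end. Whenever a link is taken from the queue, each of its misplaced ends is handed to its piece. No link is queued twice. Each piece $P$ runs two searches.
\begin{itemize}
\item The \emph{inner search} traverses the fragment of each end handed to $P$, if it has not already done so, and queues all links of that fragment.
\item The \emph{outer search} goes through all link ends in $P$. It queues the links of the misplaced ends and traverses, once each, the fragments of the well-placed ends.
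\end{itemize}
The outer search performs one operation for each operation of the inner search. If it finishes, the inner search is abandoned and $P$ does no more work. We continue until the queue is empty and no inner search has work left.

Call a misplaced fragment \emph{settled} if the inner search has traversed it or the outer search of its piece has finished. All links of a settled fragment get queued. We claim that every misplaced fragment gets settled. Follow a path in the current graph from the fragment to a terminal, and stop at the first well-placed vertex. The last edge is a link that was queued initially, so the last misplaced fragment gets settled. Consecutive fragments on the path are joined by links, so the earlier ones get settled in turn.

Consequently, for every piece with a misplaced vertex, we obtain a list of either all its misplaced vertices or all its well-placed vertices. Either list is one of $P\cap S$ and $P\setminus S$, and suffices to split the subgroups in $P$. We then pass the step to the second copy and update the listing structure.

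Let $\nu(P)$ be the number of misplaced link ends in $P$. The inner search visits only misplaced vertices. The outer search visits only well-placed vertices and misplaced link ends. Since they run in lockstep, the work in $P$, and hence the length of its list, is
\[
O\bigl(s\min\{|P\cap S|,|P\setminus S|\}+\nu(P)\bigr).
\]
Before any carving, each vertex counted by the minimum ends up in a piece of size at most $|P|/2$. By Lemma~\ref{lm:anchor}(a), this happens $O(s\log\zb)$ times per vertex.

A misplaced anchored link end has been disconnected from its anchor, so it makes a move in this step. A misplaced loose end lies in $S$, which happens to it at most $\log N$ times. By Lemma~\ref{lm:anchor}(b) and (d), the sum of all $\nu(P)$ over all major splits is at most $\Lambda N$ in expectation. Apart from the deleted edges, this sum also bounds the total output of the $\Cut$ queries. Each terminal belongs to at most $\log N$ queried sets. The queries therefore have total size at most $|Q|\log N$ and expected total volume at most $\Lambda N\log N$. By Lemma~\ref{lm:list}, they take expected time $\Lambda N$.
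\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\PP$ be a profile of size $M$, let $2\le\Delta\le2^{\sqrt{\log M}}$, and let $B$ be the total number of children of the nodes that have more than $\Delta$ children. There is a Las Vegas algorithm that decides whether $\PP$ is compatible, and if so returns a tree displaying $\PP$, in expected time
\[
M\cdot2^{O\left(\sqrt{\log\log M\cdot\log\log(\Delta+\log M)}\right)}+O(B\log M).
\]
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} with the structure of Lemma~\ref{lm:groups}. A node becomes ready when its subgroup becomes a singleton, and ready nodes wait in a priority queue. To build the output tree, replay the deletions backwards with a union--find structure. Since $\log\log z=\Theta(\log\log(\Delta+\log M))$, the expected time is as stated. Stop the run if it exceeds a sufficiently large constant multiple of that bound. By Markov's inequality and Theorem~\ref{thm:correct}, a run finishes with the correct answer with probability at least $1/2$.

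We verify the answer in linear time and repeat if necessary. For a negative answer, we recompute the components of the final graph. We check that some internal node is unreleased and that the two facts used in the proof of Theorem~\ref{thm:correct} hold.

For a returned tree $T$, we sort each $L(T_i)$ in the leaf order of $T$, using one bucket sort for all $i$. A cluster of $T_i$ is the intersection of $L(T_i)$ with a cluster of $T$ exactly when it is an interval in this order and neither neighbor of the interval descends from the lowest common ancestor of its first and last elements. We compute the size and the extreme elements of every cluster bottom-up. Each test then takes constant time after linear preprocessing of $T$~\cite{BF}.

An accepted answer is always correct, and the expected number of runs is at most two.
\end{proof}

\section{Discussion}\label{sec:disc}

For triples and binary trees, Theorem~\ref{thm:main} brings compatibility testing within a factor $(\log M)^{o(1)}$ of optimal. It does not reach linear time. The remaining factor comes from a tradeoff that occurs in both Lemma~\ref{lm:list} and Lemma~\ref{lm:anchor}: a larger $K$ makes each level or stage more expensive, while a smaller $K$ requires more of them, and each loses a factor polylogarithmic in $z$.

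We have also not removed the term $O(B\log M)$. If a constant fraction of the nodes are children of polytomies of size $M^{\Omega(1)}$, our bound is only $O(M\log M)$. Such a group may be halved $\Omega(\log M)$ times, so a faster algorithm would have to recognize when a member is left alone without maintaining the subgroups explicitly.

Finally, the algorithm is randomized and its constants are large, so we do not expect it to be practical in this form. Whether sublogarithmic overhead can be achieved deterministically is open.

\end{document}
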